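\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\re}{\operatorname{Re}}

\title{An Elementary Proof of Mockenhaupt's\\ Three-Term Majorant Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $e(x)=e^{2\pi ix}$. Mockenhaupt's conjecture asserts that
$1+e(x)-e((k+2)x)$ has a strictly larger $L^p$ norm than $1+e(x)+e((k+2)x)$
for $2k<p<2k+2$. Krenedits verified it for $k\le5$, using numerical
integration when $k\ge1$, and Pan, You, Wang, Zhou, Zhang and Chen proved it
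for $k\ge4$ by means of triple-Bessel integrals. We give a short elementary
proof for all $k\ge2$, and a direct argument for $k=0,1$.

An iterated form of Green's formula turns the difference of the $p$-th powers
of the norms into one integral over the bidisc, with an explicit rational
kernel. The leading term of the kernel contributes positively by a reflection,
and a pointwise bound disposes of the rest. Neither estimate involves $p$.

\textbf{AI Usage.} This paper was written by an AI model; see
Appendix~\ref{app:ai}.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\T=\mathbb{R}/\mathbb{Z}$ and $e(x)=e^{2\pi ix}$, and put
$\|f\|_p:=(\int_\T|f|^p\,dx)^{1/p}$ for $p>0$.

Hardy and Littlewood~\cite{HL} observed that $|\widehat g|\le\widehat f$
implies $\|g\|_p\le\|f\|_p$ when $p$ is an even integer, but not when $p=3$.
Boas~\cite{Boas} extended the failure to the other non-even exponents.
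Answering a question of Montgomery, Mockenhaupt and Schlag~\cite{MS} found
counterexamples in which $f$ is a sum of four characters and $g$ differs from
$f$ only in signs.

A three-term candidate goes back to Mockenhaupt's thesis~\cite{Moc}; see
\cite{K1} for its history. For an integer $k\ge0$, let
\[
  f_k(x):=1+e(x)+e((k+2)x),\qquad g_k(x):=1+e(x)-e((k+2)x).
\]
Mockenhaupt's conjecture is the inequality
\begin{equation}\label{eq:conj}
  \|g_k\|_p>\|f_k\|_p\qquad(2k<p<2k+2).
\end{equation}

Krenedits~\cite{K1,K2,K3} established \eqref{eq:conj} for $k\le5$,
analytically for $k=0$ and by quadrature with error bounds for $1\le k\le5$.
Pan, You, Wang, Zhou, Zhang and Chen~\cite[Theorem~1.1]{Pan} then proved it
for every $k\ge4$. They reduce the problem to a sum of resonant Fourier
coefficients on $\T^2$, indexed by the odd integers, and show that the first
one outweighs the others. To do so, they convert the coefficients into
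triple-Bessel integrals by a Mellin transform and analytic continuation, apply
the formulas of Neumann, Weber--Schafheitlin and Euler, and compare two bounds
involving Gamma functions.

We take from~\cite{Pan} the resonant modes and the idea of separating the
first from the rest. We represent and estimate the modes differently, using
only Green's formula and elementary inequalities, and we assume no result of
the papers above. The argument covers a larger range of $k$.

\begin{theorem}\label{thm:main}
If $k\ge2$ is an integer and $2k<p<2k+2$, then $\|g_k\|_p>\|f_k\|_p$.
\end{theorem}

The two remaining cases are treated independently in Section~\ref{sec:small},
so no case of the conjecture requires numerical integration.

\begin{corollary}\label{cor:all}
Inequality \eqref{eq:conj} is true for all integers $k\ge0$.
\end{corollary}

\begin{proof}
Combine Theorem~\ref{thm:main} with Proposition~\ref{prop:small}.
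\end{proof}

\textbf{Proof strategy.} Put
\[
  s:=\frac p2\in(k,k+1),\qquad \beta:=2k+2-p\in(0,2),\qquad
  D:=\|g_k\|_p^p-\|f_k\|_p^p .
\]
Applying the planar Laplacian $k+1$ times to $|v|^p$ gives a positive multiple
of $|v|^{-\beta}$, which is locally integrable and \emph{decreasing} in $|v|$.
Green's formula brings in exactly these derivatives, for all the modes at
once. Summing a geometric series, we find that $D$ is a positive multiple of
\[
  \iint_{|z|,|w|<1}\frac{(1-|z|^2)^k(1-|w|^2)^k}{|1-z-w|^{\beta}}\,
  \re\frac{\bar w}{1-\zeta^2}\,dA(z)\,dA(w),
  \qquad \zeta:=z^{k+1}\bar w^{k+2}.
\]
If $\zeta^2$ is dropped, the integral is positive: by symmetry $\re w$ may be
replaced with $\frac12\re(z+w)$, and of two points $\pm v$ the one in the
right half-plane is nearer to $1$. The error is small because $\zeta$ is small
away from $|z|=|w|=1$, where the weight vanishes.

Throughout, $B(a,r)$ is the open disc with centre $a$ and radius $r$,
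$\D:=B(0,1)$, and $dA$ is area measure divided by $\pi$. Thus $B(a,r)$ has
measure $r^2$, and $\int_\D\varphi(|z|^2)\,dA(z)=\int_0^1\varphi(t)\,dt$. The
Wirtinger derivatives are $\partial$ and $\bar\partial$, and
$L:=\partial\bar\partial=\frac14\Delta$.

\section{From the majorant problem to an integral over the bidisc}
\label{sec:rep}

In Sections~\ref{sec:rep}--\ref{sec:compare} we fix $k\ge2$. Let
$\omega(z):=(1-|z|^2)^k$ on $\D$ and $\omega:=0$ elsewhere, and define
\[
  K(z,w):=\omega(z)\,\omega(w)\,\re\frac{\bar w}{1-\zeta^2},
  \qquad \zeta=z^{k+1}\bar w^{k+2},\qquad z,w\in\D .
\]
Then $K(-z,-w)=-K(z,w)$. Also $|K|\le1$, since $|\zeta|\le|z|$ gives
\begin{equation}\label{eq:dom}
  \frac{\omega(z)\,\omega(w)}{1-|\zeta|^2}\le1 .
\end{equation}

We start with the classical Green formula for the disc, iterated $k+1$ times.
We need it only for polynomials.

\begin{lemma}\label{lem:green}
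For a polynomial $F$ in $z,\bar z$ and an integer $m\ge k+1$,
\[
  \int_\T F(e(\theta))\,e(m\theta)\,d\theta
  =\frac1{k!}\int_\D\bar\partial^{k+1}F(z)\,z^{m-k-1}\,\omega(z)\,dA(z).
\]
\end{lemma}

\begin{proof}
Take $F=z^a\bar z^b$. Both sides vanish unless $b=a+m$. In that case the left
side is $1$, and the right side is
\[
  \frac{b!}{k!\,(b-k-1)!}\int_0^1t^{b-k-1}(1-t)^k\,dt=1 .\qedhere
\]
\end{proof}

\begin{proposition}[Bidisc representation]\label{prop:rep}
With $C:=\bigl(2s(s-1)\cdots(s-k)/k!\bigr)^2>0$,
\begin{equation}\label{eq:rep}
  D=C\iint_{\D^2}\frac{K(z,w)}{|1-z-w|^{\beta}}\,dA(z)\,dA(w).
\end{equation}
\end{proposition}

\begin{proof}
We first show that every odd real-valued polynomial $\Phi$ in $v,\bar v$
satisfies
\begin{equation}\label{eq:poly}
  \int_\T\Phi\bigl(e((k+2)x)+e((k+1)x)\bigr)\,dx
  =\frac2{k!^2}\iint_{\D^2}(L^{k+1}\Phi)(z+w)\,K(z,w)\,dA(z)\,dA(w).
\end{equation}
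Along $(\theta,\psi)=((k+2)x,(k+1)x)$, the character $e(m\theta+n\psi)$ has
mean $1$ if $(m,n)$ is an integer multiple of $(-(k+1),k+2)$, and mean $0$
otherwise. So the left side of \eqref{eq:poly} is the finite sum
$\sum_{q\in\mathbb Z}c_q$, where
\[
  c_q:=\int_{\T^2}\Phi\bigl(e(\theta)+e(\psi)\bigr)\,
  e\bigl(q(k+1)\theta-q(k+2)\psi\bigr)\,d\theta\,d\psi .
\]
Since $\Phi$ is real, $c_{-q}=\overline{c_q}$. Since $\Phi$ is odd,
translating both variables by $1/2$ shows that $c_q=0$ for even $q$. For
$q\ge1$, apply Lemma~\ref{lem:green} in $\theta$ with $m=q(k+1)$, and its
complex conjugate in $\psi$ with $m=q(k+2)$. The result is
\[
  c_q=\frac1{k!^2}\iint_{\D^2}(L^{k+1}\Phi)(z+w)\,\bar w\,\zeta^{q-1}\,
  \omega(z)\,\omega(w)\,dA(z)\,dA(w).
\]
By \eqref{eq:dom} we may sum over $q=1,3,5,\dots$ under the integral sign.
Taking twice the real part gives \eqref{eq:poly}.

Next we extend \eqref{eq:poly} to the odd function
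$\Phi_p(v):=|1-v|^p-|1+v|^p$. As $|K|\le1$, both sides of \eqref{eq:poly} are
continuous with respect to the seminorm
\[
  \sup_{|v|\le2}|\Phi(v)|+\int_{|v|<2}|L^{k+1}\Phi|\,dA .
\]
For $t>0$ we have $L|v|^{2t}=t^2|v|^{2t-2}$ in the sense of distributions.
Using this for $t=s,s-1,\dots,s-k$, we get
\[
  L^{k+1}\Phi_p=\bigl(s(s-1)\cdots(s-k)\bigr)^2
  \bigl(|1-v|^{-\beta}-|1+v|^{-\beta}\bigr)\in L^1_{\mathrm{loc}}(\mathbb C).
\]
Hence the mollifications of $\Phi_p$ by an even bump function converge to
$\Phi_p$ in the seminorm. Each of them is smooth, real and odd, and so is a
limit of odd real polynomials in $C^{2k+2}(\{|v|\le2\})$. Thus
\eqref{eq:poly} holds for $\Phi_p$.

For this function the left side of \eqref{eq:poly} is $D$, as one sees on
multiplying $g_k(-x)$ and $f_k(-x)$ by $e((k+2)x)$. On the right side, the two
terms of $L^{k+1}\Phi_p$ contribute equally because $K$ is odd. This is
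\eqref{eq:rep}.
\end{proof}

We now slice \eqref{eq:rep} according to the distance from $z+w$ to $1$. For
$r>0$, let $U_r:=\{(z,w)\in\D^2:|1-z-w|<r\}$, and define the leading mode and
the tail by
\begin{align*}
  M(r)&:=\iint_{U_r}\omega(z)\,\omega(w)\,\re w\,dA(z)\,dA(w),\\
  E(r)&:=\iint_{U_r}\omega(z)\,\omega(w)\,
  \re\frac{\bar w\,\zeta^2}{1-\zeta^2}\,dA(z)\,dA(w).
\end{align*}
Their sum is the integral of $K$ over $U_r$. Insert
$d^{-\beta}=3^{-\beta}+\beta\int_d^3r^{-\beta-1}\,dr$, with $d=|1-z-w|<3$,
into \eqref{eq:rep}. The constant $3^{-\beta}$ contributes nothing, since $K$
is odd, and Fubini's theorem gives
\begin{equation}\label{eq:slice}
  D=C\beta\int_0^3\bigl(M(r)+E(r)\bigr)\,r^{-\beta-1}\,dr .
\end{equation}

\section{Positivity of the leading mode}\label{sec:leading}

\begin{lemma}\label{lem:leading}
We have $M(r)\ge0$ for all $r>0$. For $0<r\le1$,
\[
  M(r)\ge\mu_k\,r^2,\qquad\text{where}\quad\mu_k:=\frac1{48(k+1)2^k}.
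\]
\end{lemma}

\begin{proof}
Let $h(v):=\int\omega(z)\,\omega(v-z)\,dA(z)$, an even nonnegative function.
By the symmetry between $z$ and $w$,
\[
  M(r)=\frac12\int_{B(1,r)}h(v)\,\re v\,dA(v).
\]
If $v\in B(1,r)$ and $\re v<0$, then $-v\in B(1,r)$ too, and the contributions
of $v$ and $-v$ cancel. Hence $M(r)\ge0$.

To bound $h$ from below on $\D$, let $|v|\le1$ and $t:=|\xi|^2<\frac14$. Then
$\frac v2\pm\xi\in\D$, and
\begin{align*}
  \bigl(1-|\tfrac v2+\xi|^2\bigr)\bigl(1-|\tfrac v2-\xi|^2\bigr)
  &=\bigl(1-\tfrac14|v|^2-t\bigr)^2-\bigl(\re(v\bar\xi)\bigr)^2\\
  &\ge(\tfrac34-t)^2-t=(\tfrac94-t)(\tfrac14-t)\ge2(\tfrac14-t).
\end{align*}
Substituting $z=\frac v2+\xi$ in the definition of $h$, we obtain
\[
  h(v)\ge\int_0^{1/4}2^k(\tfrac14-t)^k\,dt=\frac1{4(k+1)2^k},\qquad|v|\le1 .
\]

Now let $r\le1$. Then $\re v>0$ on $B(1,r)$, so we may keep only the lens
$B(1,r)\cap B(1-r,r)$, which lies in $\D$. The lens contains a sector of
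$B(1,r)$ of angle $2\pi/3$, so its measure is at least $r^2/3$. By symmetry,
the mean of $\re v$ over it is $1-r/2\ge\frac12$. Therefore
\[
  M(r)\ge\frac12\cdot\frac1{4(k+1)2^k}\cdot\frac{r^2}3\cdot\frac12
  =\mu_k\,r^2 .\qedhere
\]
\end{proof}

\section{A pointwise bound for the tail}\label{sec:tail}

\begin{lemma}\label{lem:tail}
For all $r>0$,
\[
  |E(r)|\le\varepsilon_k\min\{r^2,1\},\qquad\text{where}\quad
  \varepsilon_k:=\frac{16^{2-k}}{36\cdot60}.
\]
\end{lemma}

\begin{proof}
Put $a:=|z|^2$ and $b:=|w|^2$, so that $|\zeta|^2=a^{k+1}b^{k+2}\le b^4$. By
the arithmetic--geometric mean inequality,
\[
  |1-\zeta^2|\ge1-b^4=(1-b)(1+b+b^2+b^3)\ge4b^{3/2}(1-b).
\]
Since $t(1-t)\le\frac14$ and $t^3(1-t)\le\frac{27}{256}<\frac19$ on $[0,1]$,
the integrand of $E(r)$ has modulus at most
\[
  \frac14\,a^{k+1}(1-a)^k\,b^{k+1}(1-b)^{k-1}
  \le\frac{16^{2-k}}{36}\,a^3(1-a)^2 .
\]
For fixed $z$, the variable $w$ ranges over $\D\cap B(1-z,r)$, a set of
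measure at most $\min\{r^2,1\}$. Integration in $z$ contributes
$\int_0^1a^3(1-a)^2\,da=\frac1{60}$.
\end{proof}

\section{Comparison of the leading mode with the tail}\label{sec:compare}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $k\ge2$,
\[
  \frac{\mu_k}{\varepsilon_k}=\frac{45}4\cdot\frac{8^{k-2}}{k+1}\ge\frac{15}4 .
\]
By Lemmas~\ref{lem:leading} and~\ref{lem:tail}, the sum $M(r)+E(r)$ is
therefore at least $\frac{11}4\varepsilon_kr^2$ for $r\le1$, and at least
$-\varepsilon_k$ for $r\ge1$. We have $r^{-\beta}\ge1$ in the first range and
$r^{-\beta}\le1$ in the second, so \eqref{eq:slice} yields
\[
  D\ge C\beta\,\varepsilon_k
  \left(\frac{11}4\int_0^1r\,dr-\int_1^3\frac{dr}r\right)
  =C\beta\,\varepsilon_k\left(\frac{11}8-\log3\right)>0 .\qedhere
\]
\end{proof}

\section{The two smallest cases}\label{sec:small}

This section is needed only for Corollary~\ref{cor:all}. We group the
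integrand into sums of powers of the distances from a point to the vertices of
a regular polygon. Such sums were studied by Stolarsky~\cite{Sto} and by
Nikolov and Rafailov~\cite{NR}; we prove the monotonicity property that we
use.

\begin{proposition}\label{prop:small}
Inequality \eqref{eq:conj} is true for $k=0$ and $k=1$.
\end{proposition}

\begin{proof}
Let $N:=k+2$, and let $T_N$ be the Chebyshev polynomial, so that
$T_N(\cos y)=\cos Ny$. For $|t|<\pi/2$ and $u,c\in[-1,1]$, put
\[
  \rho:=2\cos t>0,\qquad \varphi(u):=(1+\rho^2+2\rho u)^s,\qquad
  Q_t(c):=\sum_{T_N(u)=c}\varphi(u),
\]
with roots counted according to multiplicity. The function $Q_t$ is continuous
on $[-1,1]$. For $|c|<1$ the roots $u_1,\dots,u_N$ are simple and lie in
$(-1,1)$. Implicit differentiation and the mean value theorem for divided
differences give, for some $\xi\in(-1,1)$,
\[
  Q_t'(c)=\sum_{j}\frac{\varphi'(u_j)}{T_N'(u_j)}
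  =2^{1-N}\sum_j\frac{\varphi'(u_j)}{\prod_{i\ne j}(u_j-u_i)}
  =2^{1-N}\frac{\varphi^{(N)}(\xi)}{(N-1)!}.
\]
This is negative, because $s(s-1)\cdots(s-k-1)<0$. So $Q_t$ is strictly
decreasing.

With $\theta=2\pi x$, the polynomials $f_k$ and $g_k$ are
$1+e^{i\theta}+e^{i(N\theta+\delta)}$ for $\delta=0$ and $\delta=\pi$,
respectively. Divide a period into the $N$ intervals
\[
  \theta=\frac{2t-\delta+2\pi j}N,\qquad|t|<\frac\pi2,\qquad j=1,\dots,N .
\]
On each of them the polynomial equals $\rho e^{it}+e^{i\theta}$, and the
$p$-th power of its modulus is $\varphi(\cos(t-\theta))$. Since
$N(t-\theta)=kt+\delta-2\pi j$, the $N$ values of $\cos(t-\theta)$ are the
roots of $T_N(u)=\cos(kt+\delta)$. Consequently,
\[
  D=\frac1{\pi N}\int_{-\pi/2}^{\pi/2}
  \bigl(Q_t(-\cos kt)-Q_t(\cos kt)\bigr)\,dt .
\]
For $k\le1$ we have $\cos kt>0$ when $|t|<\pi/2$, so the integrand is
positive.
\end{proof}

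\appendix

\section{AI usage}\label{app:ai}

\textbf{Statement.} The proof and the text were produced by Claude, an AI
model made by Anthropic, working from~\cite{Pan}. No step relies on machine
computation. The argument has not been refereed or formally verified.

\end{document}
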